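\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{construction}[theorem]{Construction}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The four-parameter family of order $6$]{Complex Hadamard matrices of order $6$:\\ a short route to the four-parameter family}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Sz\"oll\H{o}si's theorem that his dilation algorithm finds all complex Hadamard matrices of order $6$ with a prescribed $3\times3$ corner, provided that the candidates for the adjacent blocks are invertible and finite in number. We also prove that the algorithm yields a four-parameter family, by writing down explicit flows which preserve the Hadamard property. Every calculation can be checked by hand.
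\end{abstract}

\maketitle

{\bf 2020 Mathematics Subject Classification.} Primary 05B20, secondary 15B34.

{\bf Keywords and phrases.} {\it Complex Hadamard matrices, dilation algorithm, Lax equation}

\section{Introduction}
A complex Hadamard matrix of order $n$ is a matrix $H$ which is unimodular, meaning that its entries lie on the unit circle $\T$, and which satisfies $HH^\ast=nI$. Such matrices are used in operator algebras \cite{haagerup}, in harmonic analysis \cite{tao} and in the study of mutually unbiased bases \cite{MW}. Two of them are equivalent if they differ by permuting rows and columns and multiplying these by unimodular numbers. Each class has at least one and at most $(n!)^2$ dephased members, that is, members whose first row and column consist of ones.

Haagerup completed the classification up to order $5$ \cite{haagerup}. In order $6$ there is an isolated matrix \cite{tao}, and there is the set $K_6^{(3)}$ of matrices having a $2\times2$ Hadamard submatrix, which Karlsson described by three parameters \cite{K1,K2}. A four-parameter family was predicted in \cite{bengtsson} and observed numerically in \cite{skinner}. Sz\"oll\H{o}si \cite{Sz} then gave an algorithm which extends a dephased $3\times3$ corner to Hadamard matrices by solving two sextic equations. His main theorem \cite[Theorem 4.1]{Sz} says that the algorithm is exhaustive when there are finitely many (invertible) candidates for the blocks next to the corner. His analysis uses Gr\"obner bases, Karlsson's theorem and a long case-by-case normalization of the corner.

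The independence of the four parameters was supported in \cite{Sz} by experiments. The existence of a four-dimensional family was proved by Bondal and Zhdanovskiy by means of algebraic geometry \cite{BZ0,BZ}. Recently C\'ardenes Wuttig and Tindall \cite{CT} showed that every complex Hadamard matrix of order $6$ has a corner with finitely many candidates, and settled Sz\"oll\H{o}si's classification conjecture; see also \cite{CT2}. Their version of the algorithm treats exceptional corners by general elimination in the full system of orthogonality equations, and their description of the four-phase geometry is supported by exact computer certificates. We do not reprove their classification.

Our aim is an elementary proof of both assertions of \cite{Sz}: the algorithm is exhaustive, and its output has four free parameters. There are two ideas. The first is to read Sz\"oll\H{o}si's orthogonality identity as the vanishing of a determinant together with a reality condition. Its solutions are then exactly the columns of the candidates, and counting them shows that the sextic cannot vanish identically, with no normalization of the corner. The second is to differentiate a $3\times3$ identity of Bondal and Zhdanovskiy. This gives flows on the set of Hadamard matrices of order $6$, four of which are independent at the Fourier matrix. Apart from linear algebra we need only the basic theory of ordinary differential equations and the constant rank theorem.

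Section $2$ contains the auxiliary results and Section $3$ states the algorithm. In Section $4$ we examine it and arrive at the main result, Theorem \ref{main}.

\section{Preliminary results}
Given $a,b,c,d\in\T$, we look for the dephased complex Hadamard matrices
\begin{equation}\label{E}
H=\begin{bmatrix}E&B\\ C&D\end{bmatrix}
\quad\text{with corner}\quad
E=E(a,b,c,d):=\begin{bmatrix}1&1&1\\1&a&b\\1&c&d\end{bmatrix}.
\end{equation}
Put $G:=6I-EE^\ast$. A \emph{horizontal candidate} is a unimodular $3\times3$ matrix $B$ with first row $(1,1,1)$ and $BB^\ast=G$. A \emph{vertical candidate} $C$ is the transpose of a horizontal candidate for $E^T$; thus $C^\ast C=6I-E^\ast E$. These conditions express the orthogonality of the first three rows and columns of $H$. Since $|\det B|^2=|\det C|^2=\det G$, either all candidates are invertible or none is.

For $e,f\in\T$ let $v=(1,e,f)^T$ and $R=(r_{jk}):=G-vv^\ast$. This matrix is Hermitian with diagonal $(2,2,2)$. Define
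\begin{equation}\label{Phi}
\begin{split}
\Phi(e,f)&:=r_{21}r_{32}r_{13}+4-|r_{21}|^2-|r_{32}|^2-|r_{13}|^2\\
&\phantom{:}=\tfrac12\det R+\ii\,\Im(r_{21}r_{32}r_{13}).
\end{split}
\end{equation}
The equation $\Phi=0$ is the identity of \cite[Theorem 2.4]{Sz}, and its imaginary part goes back to Haagerup \cite{haagerup}.

\begin{lemma}\label{col}
If $v$ is a column of a horizontal candidate, then $\Phi(e,f)=0$. The converse holds if $G$ is positive definite.
\end{lemma}
\begin{proof}
Conjugating $R$ by a unitary diagonal matrix $\Delta$ preserves $r_{21}r_{32}r_{13}$ and can make any two of the three factors real. So this product is real if and only if some $\Delta^\ast R\Delta$ is real.

If $v,w,w'$ are the columns of a candidate, then $R=ww^\ast+w'w'^\ast$ is singular. Choose $\Delta$ with $\Delta_{jj}^2=w_jw_j'$ and put $u=\Delta^\ast w$. Then $\Delta^\ast w'=\ov u$, so $\Delta^\ast R\Delta=uu^\ast+\ov u\,\ov u^\ast$ is real, and $\Phi=0$.

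Conversely, let $G$ be positive definite and $\Phi=0$. Then $R$ is singular, and it is positive definite on the plane $v^\perp$, so it is positive semidefinite of rank $2$. Choose $\Delta$ making $\Delta^\ast R\Delta$ real. This is the Gram matrix of three vectors $\sqrt2u_j$ in $\mathbb{R}^2=\mathbb{C}$, where $|u_j|=1$. Its entries are $2\Re(u_j\ov u_k)$, so it equals $uu^\ast+\ov u\,\ov u^\ast$. Hence $v$, $\Delta u$ and $\Delta\ov u$, each divided by its first entry, are the columns of a candidate.
\end{proof}

The next two lemmata correspond to \cite[Lemmas 2.8 and 2.14]{Sz}.

\begin{lemma}\label{D}
Let $\det G\ne0$ and let $B,C$ be candidates. The matrix \eqref{E} satisfies $HH^\ast=6I$ if and only if $D=-CE^\ast(B^{-1})^\ast$.
\end{lemma}
\begin{proof}
The formula is equivalent to $CE^\ast+DB^\ast=0$, so we need only derive $CC^\ast+DD^\ast=6I$ from it. As $E^\ast G=C^\ast CE^\ast$, we have $E^\ast G^{-1}E=(C^\ast C)^{-1}E^\ast E=6(C^\ast C)^{-1}-I$. Therefore $DD^\ast=CE^\ast G^{-1}EC^\ast=6I-CC^\ast$.
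\end{proof}

\begin{lemma}\label{sing}
If the matrix \eqref{E} is Hadamard and $\det G=0$, then it belongs to $K_6^{(3)}$.
\end{lemma}
\begin{proof}
The columns $(1,e,f)^T$ of $B$ obey a nontrivial relation $\mu_1+\mu_2e+\mu_3f=0$. If some $\mu_j$ is zero, two rows of $B$ are proportional. Otherwise $|\mu_1+\mu_2e|=|\mu_3|$ allows at most two values of $e$, and $e$ determines $f$, so two columns of $B$ agree. Thus the entrywise quotient of two rows or two columns of $H$ takes some value $z$ three times. By orthogonality its other three values are $-z$, which gives a $2\times2$ Hadamard submatrix.
\end{proof}

We turn to the flows. For a Hermitian $3\times3$ matrix $Y=(y_{jk})$ let
\[\kappa(Y):=(|y_{12}|^2-1)(|y_{13}|^2-1)(|y_{23}|^2-1),\]
and let $L(Y)$ be the Hermitian matrix with zero diagonal and
\[L(Y)_{jk}:=y_{jk}(|y_{jl}|^2-1)(|y_{kl}|^2-1),\qquad\{j,k,l\}=\{1,2,3\}.\]
This is the gradient of $\kappa$: along any curve $\dot\kappa=\tr(L(Y)\dot Y)$. Observe that
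\begin{equation}\label{odd}
L(6I-Y)=-L(Y).
\end{equation}
The following identity appears, in terms of projectors, in the work of Bondal and Zhdanovskiy \cite{BZ0,BZ}.

\begin{lemma}\label{kappa}
If $X$ is a unimodular $3\times3$ matrix, then $\kappa(XX^\ast)=\kappa(X^\ast X)$.
\end{lemma}
\begin{proof}
For $x,y,z\in\T$ we have $|x+y+z|^2-1=(x+y)(y+z)(z+x)/(xyz)$. Applied to the quotients of rows $j$ and $k$ this reads
\[|(XX^\ast)_{jk}|^2-1=\prod_{l<m}(x_{jl}x_{km}+x_{jm}x_{kl})\Big/\prod_l x_{jl}x_{kl}.\]
So $\kappa(XX^\ast)$ is the product of the nine $2\times2$ permanents of $X$, divided by the squared product of all entries. This is unchanged by transposing $X$, which replaces $XX^\ast$ by $\ov{X^\ast X}$.
\end{proof}

The next lemma is an instance of a standard principle: the Hamiltonian flow of a function vanishing on a Lagrangian submanifold preserves that submanifold. (For a symplectic view of Hadamard matrices see \cite{BZs}.) We verify it directly.

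\begin{lemma}\label{flow3}
The vector field
\[V(X):=\ii\bigl(L(XX^\ast)X-XL(X^\ast X)\bigr)\]
is tangent to the torus $\T^{3\times3}$, and so generates a real analytic flow $\varphi_t$, $t\in\mathbb{R}$, on it. Along this flow both $XX^\ast$ and $X^\ast X$ solve the Lax equation
\begin{equation}\label{Lax}
\dot Y=\ii\,[L(Y),Y].
\end{equation}
\end{lemma}
\begin{proof}
Write $L=L(XX^\ast)$ and $L'=L(X^\ast X)$. Differentiating Lemma \ref{kappa} along an arbitrary curve in the torus gives
\[0=\tr L(\dot XX^\ast+X\dot X^\ast)-\tr L'(\dot X^\ast X+X^\ast\dot X)=2\Re\tr\bigl((LX-XL')\dot X^\ast\bigr).\]
If the curve rotates a single entry, $\dot x_{jk}=\ii x_{jk}$, this says $\Re(V(X)_{jk}\ov x_{jk})=0$, which is the required tangency. Finally, with $V=V(X)$, we have $VX^\ast+XV^\ast=\ii[L,XX^\ast]$ and $V^\ast X+X^\ast V=\ii[L',X^\ast X]$.
\end{proof}

Running this flow forwards on two blocks and backwards on the other two leads to the following
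\begin{proposition}\label{flow6}
Let $A_0,B_0,C_0,D_0\in\T^{3\times3}$. If
\[H_t=\begin{bmatrix}A&B\\C&D\end{bmatrix}:=\begin{bmatrix}\varphi_t(A_0)&\varphi_{-t}(B_0)\\ \varphi_{-t}(C_0)&\varphi_t(D_0)\end{bmatrix}\]
is Hadamard for $t=0$, then it is Hadamard for all $t$. Moreover,
\begin{equation}\label{Hdot}
\dot H_t=\ii(\Lambda H_t-H_t\Lambda'),
\end{equation}
where $\Lambda=L(AA^\ast)\oplus L(DD^\ast)$ and $\Lambda'=L(A^\ast A)\oplus L(D^\ast D)$.
\end{proposition}
\begin{proof}
By \eqref{odd}, if $Y(t)$ solves \eqref{Lax} then so does $6I-Y(-t)$. Hence both sides of each of the equations
\begin{align*}
AA^\ast&=6I-BB^\ast,& A^\ast A&=6I-C^\ast C,\\
DD^\ast&=6I-CC^\ast,& D^\ast D&=6I-B^\ast B
\end{align*}
solve \eqref{Lax}. They agree at $t=0$, and by uniqueness they agree for all $t$. Using \eqref{odd} again,
\begin{align*}
\dot B&=-V(B)=\ii\bigl(L(AA^\ast)B-BL(D^\ast D)\bigr),\\
\dot C&=-V(C)=\ii\bigl(L(DD^\ast)C-CL(A^\ast A)\bigr).
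\end{align*}
Together with $\dot A=V(A)$ and $\dot D=V(D)$ this is \eqref{Hdot}. Consequently $H_tH_t^\ast$ solves the linear equation $\dot S=\ii[\Lambda,S]$ with $S(0)=6I$, whose only solution is the constant $6I$.
\end{proof}

\section{The construction: An overview}
The off-diagonal entries of $G$ are given by
\begin{gather*}
p:=G_{21}=-(1+a+b),\qquad q:=G_{32}=-(1+c\ov a+d\ov b),\\
r:=G_{13}=-(1+\ov c+\ov d).
\end{gather*}
Substituting $r_{21}=p-e$, $r_{32}=q-f\ov e$ and $r_{13}=r-\ov f$ into \eqref{Phi} we get $\Phi=\alpha f+\beta+\gamma\ov f$, where
\begin{equation}\label{abc}
\begin{gathered}
\alpha=2r+(\ov q-pr)\ov e,\qquad \gamma=\ov r-pq+2qe,\\
\beta=pqr-|p|^2-|q|^2-|r|^2+(\ov p-qr)e+2p\ov e.
\end{gathered}
\end{equation}
Combining $\Phi$ with its conjugate gives an expression linear in $f$:
\begin{equation}\label{elim}
f(\alpha\ov\Phi-\ov\gamma\Phi)=M+Nf,\qquad M:=|\alpha|^2-|\gamma|^2,\quad N:=\alpha\ov\beta-\ov\gamma\beta.
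\end{equation}
The \emph{fundamental polynomial} is $\mathcal{P}(e):=M^2-|N|^2$. With $\ov e=1/e$, the powers of $e$ range from $-1$ to $1$ in $M$ and from $-2$ to $1$ in $N$. So $e^3\mathcal{P}(e)$ is a polynomial of degree at most $6$.

\begin{construction}[Sz\"oll\H{o}si's Dilation Algorithm]\label{alg}
\normalfont The input is $(a,b,c,d)\in\T^4$.
\begin{enumerate}[\#1:]
\item Find the roots $e\in\T$ of $\mathcal{P}$.
\item If $N(e)\neq0$, pair $e$ with $f=-M(e)/N(e)$. If $N(e)=0$, pair $e$ with each root $f\in\T$ of $\alpha f^2+\beta f+\gamma$.
\item Let $SOL_B$ consist of the $3\times3$ matrices $B$ with $BB^\ast=G$ whose columns $(1,e,f)^T$ come from these pairs.
\item Do the same for $E^T$ and transpose the results to obtain $SOL_C$.
\item For each invertible $B\in SOL_B$ and each $C\in SOL_C$ put $D=-CE^\ast(B^{-1})^\ast$. Output the matrix \eqref{E} if $D$ is unimodular.
\end{enumerate}
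If a polynomial to be solved vanishes identically, the algorithm \emph{breaks down} and outputs nothing.
\end{construction}

\begin{rem}
The two quadratics of \cite[Construction 3.1]{Sz} are $f(\Phi-\ov\Phi)$ and $f\Phi$. The expressions $\mathcal{F}_3\mathcal{G}_1-\mathcal{F}_1\mathcal{G}_3$ and $\mathcal{F}_3\mathcal{G}_2-\mathcal{F}_2\mathcal{G}_3$ formed there from their coefficients are $M$ and $N$, up to a common monomial factor. So the sextic and the formula for $f$ are the original ones. We differ only in bookkeeping: every input is allowed, all three columns are taken from one list, and when $M=N=0$ we solve the second quadratic instead of the first.
\end{rem}

\section{The construction: The details}
We first check that steps \#1--\#3 lose nothing.

\begin{proposition}\label{complete}
\begin{enumerate}[(a)]
\item If steps \#1 and \#2 do not break down, then $SOL_B$ is the set of all horizontal candidates, which is therefore finite.
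\item If $\det G\ne0$ and the set of horizontal candidates is finite and nonempty, then these steps do not break down.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By Lemma \ref{col} and \eqref{elim}, every column of a candidate satisfies $\Phi=0$ and $M+Nf=0$. So $\mathcal{P}(e)=0$, and the pair $(e,f)$ is found in step \#2.

(b) Here $G=BB^\ast$ is positive definite. By Lemma \ref{col} the zero set $Z\subseteq\T^2$ of $\Phi$ corresponds exactly to the columns of the candidates. So $Z$ is finite, and $|Z|\geq3$ because an invertible matrix has distinct columns. By finiteness $\alpha,\beta,\gamma$ have no common zero $e\in\T$, which takes care of step \#2.

Suppose that $\mathcal{P}\equiv0$. Whenever $M(e)\ne0$, the number $f=-M/N$ is unimodular and \eqref{elim} gives $\alpha\ov\Phi=\ov\gamma\Phi$. As $|\alpha|\ne|\gamma|$, this forces $(e,f)\in Z$. Since $Z$ is finite we conclude that $M\equiv0$, and then $N\equiv0$.

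Now fix $e$. As $|\alpha|=|\gamma|$, we may write $\alpha=\lambda u$ and $\gamma=\lambda\ov u$ with $\lambda\in\mathbb{C}$, $u\in\T$, so that
\[\Phi=\beta+2\lambda\Re(uf).\]
If $\lambda\ne0$, then $N=0$ says that $\beta/\lambda$ is real. If $\lambda=0$, then $\beta\ne0$. Hence the number of $f$ with $(e,f)\in Z$ is $2$, $1$ or $0$ according as
\[W(e):=|\beta|^2-4|\alpha|^2\]
is negative, zero or positive. Since $Z$ is finite, $W\geq0$ on $\T$, and $W$ has exactly $|Z|$ zeros there. Each of them is at least double, while $W$ is a nonzero trigonometric polynomial of degree at most $2$. Thus $|Z|\leq2$, a contradiction.
\end{proof}

Next we produce matrices for the algorithm to find. Let $\zeta=\exp(\pi\ii/3)$, and let $F_6=(\zeta^{jk})_{j,k=0}^5$ be the Fourier matrix.

\begin{proposition}\label{four}
There is a real analytic map $\Psi:\mathbb{R}^4\to\T^{6\times6}$, of rank $4$ at the origin and with $\Psi(0)=F_6$, all of whose values are dephased complex Hadamard matrices.
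\end{proposition}
\begin{proof}
Proposition \ref{flow6} gives a flow for each choice of the three rows and three columns forming the block $A$. Take rows $\{0,1,3\}$ and columns $\{0,1,2\}$, so that $D$ has rows $\{2,4,5\}$ and columns $\{3,4,5\}$. We evaluate \eqref{Hdot} at $F_6$.

Consecutive columns of $A$, and of $D$, have inner products of modulus $|1+\zeta+\zeta^3|=|\zeta^2+\zeta^4+\zeta^5|=1$. Each block has two such pairs, so $\Lambda'=0$. Rows $j$ and $j+m$ of either block have an inner product of modulus $|1+\zeta^m+\zeta^{2m}|$, which is $2,0,1$ for $m=\pm1,\pm2,3$, respectively. Each of these differences occurs once in each block, so only the pairs with $m=3$ contribute to $\Lambda$. Their inner product is $1$ in $A$ and $-1$ in $D$. Therefore the nonzero entries of $\Lambda$ are $\Lambda_{03}=\Lambda_{30}=-3$ and $\Lambda_{25}=\Lambda_{52}=3$.

As $\zeta^{(j+3)k}=(-1)^k\zeta^{jk}$, the argument of the entry $(j,k)$ has velocity $\lambda_j(-1)^k$, where $(\lambda_0,\lambda_1,\lambda_2)=(-3,0,3)$ and $\lambda_{j+3}=\lambda_j$. Taking rows $\{1,2,4\}$ for $A$ instead gives, in the same way, a second flow with $(\lambda_0,\lambda_1,\lambda_2)=(3,-3,0)$. After dephasing, $h_{jk}\mapsto h_{jk}h_{00}/(h_{j0}h_{0k})$, the velocity becomes
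\[(\lambda_j-\lambda_0)\bigl((-1)^k-1\bigr).\]
Conjugating these two flows by the transposition, which fixes $F_6$, gives two more. At the positions $(1,3),(2,3),(3,1),(3,2)$ the four dephased velocities are
\[(-6,-12,0,0),\quad(12,6,0,0),\quad(0,0,-6,-12),\quad(0,0,12,6),\]
and they are linearly independent. Define $\Psi(t_1,t_2,t_3,t_4)$ by applying the four flows to $F_6$ in succession, for times $t_1,\dots,t_4$, and dephasing the result.
\end{proof}

Putting everything together, we obtain the following
\begin{theorem}\label{main}
\begin{enumerate}[(a)]
\item Suppose that $E$ has only finitely many invertible candidates. Then Construction \ref{alg} outputs exactly the dephased complex Hadamard matrices \eqref{E} with $B$ invertible. If $\det G\neq0$, these are, up to equivalence, all complex Hadamard matrices of order $6$ having $E$ as a submatrix. If $\det G=0$, no candidate is invertible and every such matrix lies in $K_6^{(3)}$.
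\item There is a nonempty open set $\Omega\subseteq\T^4$ such that for each $(a,b,c,d)\in\Omega$ the output contains a complex Hadamard matrix $G_6^{(4)}(a,b,c,d)$ with corner $E(a,b,c,d)$, depending real analytically on the four parameters. Its entries are algebraic functions of the parameters and of the roots of the two sextics.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Every output is Hadamard by Lemma \ref{D}. Conversely, let \eqref{E} be a dephased Hadamard matrix with $B$ invertible. Then $\det G\neq0$, and both sets of candidates are finite and nonempty. By Proposition \ref{complete}, applied to $E$ and $E^T$, the algorithm does not break down, $B\in SOL_B$ and $C\in SOL_C$. By Lemma \ref{D} step \#5 outputs $H$. Any Hadamard matrix containing $E$ can be permuted and dephased into the form \eqref{E}, so the remaining claims follow from $|\det B|^2=\det G$ and Lemma \ref{sing}.

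(b) The corner $E_0=E(\zeta,\zeta^2,\zeta^2,\zeta^4)$ of $F_6$ is symmetric, with $p=q=-2\zeta$ and $r=0$. Hence $\det G=3$, and $|\alpha|=2$ on $\T$. At $e=\zeta$ formula \eqref{abc} gives $(\alpha,\beta,\gamma)=(-2\ov\zeta{}^2,-14,-8\zeta^2)$, so $\mathcal{P}(\zeta)=60^2-84^2\neq0$. By continuity, for all $E$ near $E_0$ we have $\det G\ne0$ and the algorithm does not break down. By Proposition \ref{complete}(a) and part (a), each such $E$ is the corner of only finitely many dephased Hadamard matrices, and all of them are output.

Let $U$ be a ball around $0\in\mathbb{R}^4$, so small that $\Psi$ is injective on $U$ and the preceding paragraph applies to the corners of all matrices in $\Psi(U)$. The map $\psi:U\to\T^4$ recording the corner of $\Psi$ then has finite fibres. Near a point where its rank is maximal the rank is constant. It must be $4$, since otherwise the fibre through that point would contain a curve by the constant rank theorem. So $\psi$ has a real analytic local inverse on some open set $\Omega$, and we put $G_6^{(4)}:=\Psi\circ\psi^{-1}$. The description of the entries is read off from steps \#1--\#5.
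\end{proof}

\begin{rem}
The matrices with $\det G=0$ are exactly those set aside in step \#7 of \cite[Section 4]{Sz}, so part (a) is Sz\"oll\H{o}si's theorem, with no restriction on the input. In part (b) each equivalence class accounts for at most $(6!)^2$ points of $\Omega$. The family thus has four parameters up to equivalence, one more than $K_6^{(3)}$.
\end{rem}

\begin{rem}
The defect of $F_6$ is $4$ \cite{TZ}: at $F_6$, the linearized orthogonality equations for dephased unimodular matrices have a four-dimensional solution space. By the implicit function theorem the dephased Hadamard matrices near $F_6$ lie on a four-dimensional manifold, and by Proposition \ref{four} they fill it. So the four flows reach every dephased Hadamard matrix near $F_6$, in agreement with the numerical findings of \cite{skinner}.
\end{rem}

There are $100$ ways to split the rows and the columns of a matrix of order $6$ into triples, and each gives a flow. It would be interesting to describe the orbits of the group which these flows generate.

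\end{document}
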